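\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\small

\title{\bf Expected half-space depth of log-concave probability measures:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\footnotesize
The half-space depth $\varphi_{\mu}(x)$ of a point $x$ with respect to a probability measure $\mu$ on $\R^n$ is the infimum
of the measures of the half-spaces that contain $x$. Brazitikos, Giannopoulos and Pafis proved that, for log-concave $\mu$, the
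mean of $\varphi_{\mu}$ lies between $e^{-c_1n}$ and $e^{-c_2n/L_{\mu}^2}$, where $L_{\mu}$ is the isotropic constant.
We give a short elementary proof of their theorem, in the explicit form
$$32^{-n}\ls\int_{\R^n}\varphi_{\mu}(x)\,d\mu(x)\ls\exp\Big(-\frac{n}{1520\,L_{\mu}^2}\Big),\qquad n\gr 1.$$
Both bounds come from comparing the depth with the square root of the density. For the upper bound, the comparison is
applied to an average of independent random vectors with law $\mu$. Centroid bodies and Paouris' volume estimate are not used.
\end{abstract}

\section{Introduction}

For a point $x\in\R^n$, write ${\cal H}(x)$ for the family of closed half-spaces to which $x$ belongs. Following Tukey \cite{Tukey},
one measures how central $x$ is for a probability measure $\mu$ by its half-space depth
$$\varphi_{\mu}(x)=\inf\{\mu(H):H\in{\cal H}(x)\}.$$
The role of this function in statistics and in convex geometry is surveyed in \cite{NSW}. We are concerned with its mean value
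$$\E_{\nu}(\varphi_{\mu}):=\int_{\R^n}\varphi_{\mu}(x)\,d\nu(x)$$
with respect to a probability measure $\nu$, above all when $\nu=\mu$ and $\mu$ is log-concave. Work on stochastic separation
(see \cite{GGT}) raised the question whether $\E_{\mu}(\varphi_{\mu})$ is then exponentially small in the dimension. Brazitikos,
Giannopoulos and Pafis \cite[Theorems~1.1 and~1.3]{BGP} answered it up to the value of the isotropic constant $L_{\mu}$,
which is defined in \eqref{eq:L}. The purpose of this note is to give a simpler proof of their theorem. We obtain it in
every dimension and with explicit constants, which we have not tried to optimize.

\begin{theorem}\label{th:main}
For every $n\gr 1$, each log-concave probability measure $\mu$ on $\R^n$ satisfies
$$32^{-n}\ls\E_{\mu}(\varphi_{\mu})\ls\exp\Big(-\frac{n}{1520\,L_{\mu}^2}\Big).$$
\end{theorem}

Klartag and Lehec \cite{KL}, using an estimate of Guan \cite{Guan}, have since shown that $L_{\mu}$ is bounded by an absolute
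constant; shorter proofs appear in \cite{KL-note} and \cite{KM}. Hence the upper bound is at most $e^{-cn}$ for an absolute constant $c>0$.
Our proofs make no use of this fact.

The upper bound is established in \cite{BGP} also for pairs of log-concave measures, under two different normalizations.
The next statement contains both versions, and the second measure need not be log-concave.

\begin{theorem}\label{th:pair}
Let $\mu$ be a log-concave probability measure on $\R^n$ and let $\nu$ be any probability measure on $\R^n$ with a bounded density $f_{\nu}$. Set
$D=\|f_{\nu}\|_{\infty}^{1/n}[\det\Cov(\mu)]^{\frac{1}{2n}}$. Then,
\begin{equation}\label{eq:pair}
\E_{\nu}(\varphi_{\mu})\ls\exp\Big(-\frac{n}{2\lceil 32\pi e^2D^2\rceil}\Big).
\end{equation}
In particular, if $D^2\gr 1/(2\pi e)$ then $\E_{\nu}(\varphi_{\mu})\ls\exp\big(-n/(1520D^2)\big)$.
\end{theorem}

Every isotropic constant is at least $(2\pi e)^{-1/2}$, by \eqref{eq:L-lower} below. So, the case $\nu=\mu$ is the upper bound of
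Theorem~\ref{th:main}. If $\mu$ and $\nu$ are both isotropic and log-concave then $D=L_{\nu}$ and we get \cite[Theorem~1.2]{BGP}.
If $\|f_{\nu}\|_{\infty}=\|f_{\mu}\|_{\infty}$ then $D=L_{\mu}$ and we get \cite[Theorem~3.2]{BGP}.

As far as we know, the original argument has remained the only one for general log-concave measures. The later articles
\cite{BC}, \cite{BP} and \cite{GT} quote the result from \cite{BGP}, and \cite{BC} sharpens it for symmetric product measures and for
some rotationally invariant ones. For the upper bound, that argument passes to the Cram\'{e}r transform, places its level sets
inside multiples of the $L_t$-centroid bodies as in \cite{LW}, and then invokes Paouris' theorem \cite{Paouris} on the volume of these
bodies. For the lower bound, it combines one-sided centroid bodies, Ball's bodies, the Paley--Zygmund inequality, a lemma of Klartag
on level sets of the density, and the inequalities of Gr\"{u}nbaum and Fradelizi.

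None of these tools is needed here. Apart from separation of convex sets and Jensen's inequality, the upper bound uses only that
convolution preserves log-concavity, and the lower bound uses only Helly's theorem. We start from the pointwise inequality
$\varphi_{\mu}(x)\ls\sqrt{f_{\mu}(x)}\int\sqrt{f_{\mu}}$, which gives $\int\varphi_{\mu}(x)\,dx\ls 4^n/\|f_{\mu}\|_{\infty}$.
Because of the factor $4^n$, this alone says nothing about $\E_{\mu}(\varphi_{\mu})$. The point is to apply it to the law $\mu_k$ of the
average of $k$ independent samples from $\mu$. The depth of $\mu_k$ is at least $\varphi_{\mu}^k$, its covariance is $k$ times smaller than
that of $\mu$, and the loss $4^n$ does not grow with $k$. When $k$ is a large multiple of $L_{\mu}^2$ the gain exceeds the loss, and we take a $k$-th root.

The device of averaging about $L_{\mu}^2$ samples and then taking a root comes from the work of Campos, van Hintum, Morris and
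Tiba \cite{CHMT} on Hadwiger's covering problem, which builds on that of Huang, Slomka, Tkocz and Vritsiou \cite{HSTV}.
There it is applied to the K\"{o}vner--Besicovitch measure of symmetry of a convex body. Our contribution is to combine it with
the pointwise bound for the depth. The sources of the other ingredients are indicated where they occur.

Section~\ref{sec:2} contains the standard facts that we use. The two bounds are proved in Sections~\ref{sec:3} and~\ref{sec:4}.
In Section~\ref{sec:5}, which is not needed for the theorems above, we recover the stronger form of the upper bound that \cite{BGP} gives in terms of the
Cram\'{e}r transform, and its application to random polytopes.

\section{Notation and standard facts}\label{sec:2}

Integrals with no indicated domain are over $\R^n$, and those with no indicated measure are with respect to Lebesgue measure.
The volume of a set $A$ is $|A|$.

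\smallskip

\noindent {\bf 2.1. Log-concave measures.} We call a probability measure $\mu$ on $\R^n$ log-concave if it has a density
$f=f_{\mu}$ such that $\ln f:\R^n\to[-\infty,\infty)$ is concave. By Borell's characterization \cite{Borell}, this is exactly the class of
non-degenerate log-concave measures considered in \cite{BGP}. Such measures have moments of all orders (see \cite[Lemma~2.2.1]{BGVV}).
A classical theorem (see Pr\'{e}kopa \cite{Prekopa}) states that the convolution of two log-concave densities is log-concave.

Integrating the inequality $\sqrt{f(x)f(y)}\ls f\big(\frac{x+y}{2}\big)$ over $y$ in a Borel set $A$, we get
\begin{equation}\label{eq:midpoint}
\sqrt{f(x)}\int_A\sqrt{f}\ls 2^n\mu\Big(\frac{x+A}{2}\Big)\qquad\hbox{for all }x\in\R^n.
\end{equation}
The case $A=\R^n$ shows that $\|f\|_{\infty}:=\sup f$ is finite and that
\begin{equation}\label{eq:sqrt}
\int\sqrt{f}\ls\frac{2^n}{\sqrt{\|f\|_{\infty}}}.
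\end{equation}
This computation is well known; see for example \cite[Section~2.1]{GT}.

\smallskip

\noindent {\bf 2.2. The isotropic constant.} Let $b$ be the barycenter and $\Cov(\mu)$ the covariance matrix of a log-concave probability
measure $\mu$. One says that $\mu$ is isotropic if $b=0$ and $\Cov(\mu)=I_n$, and in general one sets
\begin{equation}\label{eq:L}
L_{\mu}=\|f_{\mu}\|_{\infty}^{1/n}[\det\Cov(\mu)]^{\frac{1}{2n}}.
\end{equation}
The function $q(x)=\langle\Cov(\mu)^{-1}(x-b),x-b\rangle$ has mean $n$ with respect to $\mu$. By Jensen's inequality,
$e^{-n/2}\ls\int e^{-q/2}\,d\mu\ls\|f_{\mu}\|_{\infty}(2\pi)^{n/2}\sqrt{\det\Cov(\mu)}$. This is the familiar bound
\begin{equation}\label{eq:L-lower}
\frac{1}{\|f_{\mu}\|_{\infty}}\ls(2\pi e)^{n/2}\sqrt{\det\Cov(\mu)},\qquad\hbox{that is,}\qquad L_{\mu}^2\gr\frac{1}{2\pi e}.
\end{equation}

\smallskip

\noindent {\bf 2.3. Half-space depth.} If $\mu$ has a density then $\varphi_{\mu}$ is the infimum over $\xi\neq 0$ of the continuous
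functions $x\mapsto\mu(\{y:\langle y-x,\xi\rangle\gr 0\})$, so it is Borel measurable. We need Rado's centerpoint theorem \cite{Rado},
and we recall its usual proof.

\begin{lemma}\label{lem:center}
For every Borel probability measure $\mu$ on $\R^n$ there is a point $z$ with $\varphi_{\mu}(z)\gr\frac{1}{n+1}$.
\end{lemma}

\begin{proof}
Consider the compact convex sets of measure greater than $\frac{n}{n+1}$. Any $n+1$ of them intersect, so by Helly's theorem some point $z$
belongs to all of them. If $H$ is a closed half-space with $\mu(H)<\frac{1}{n+1}$ then its complement, being an increasing union of
compact convex sets, contains one of these sets. Hence $z\notin H$.
\end{proof}

\section{Upper bound for the expected depth}\label{sec:3}

We first compare the depth with the density.

\begin{lemma}\label{lem:pointwise}
Let $\mu$ be a log-concave probability measure on $\R^n$ with density $f$. For every $x\in\R^n$,
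$$\varphi_{\mu}(x)\ls\sqrt{f(x)}\int\sqrt{f}.$$
\end{lemma}

\begin{proof}
The set $\{y:f(y)>f(x)\}$ is convex, possibly empty, and does not contain $x$. Hence it is disjoint from the interior of some $H\in{\cal H}(x)$.
For almost every $y\in H$ we then have $f(y)\ls\sqrt{f(x)}\sqrt{f(y)}$, and we integrate over $H$.
\end{proof}

Averaging turns this into an estimate for all the powers of the depth.

\begin{proposition}\label{prop:powers}
Let $\mu$ be a log-concave probability measure on $\R^n$. For every integer $k\gr 1$,
$$\int\varphi_{\mu}(x)^k\,dx\ls\Big(\frac{32\pi e}{k}\Big)^{n/2}\sqrt{\det\Cov(\mu)}.$$
\end{proposition}

\begin{proof}
Let $X_1,\ldots,X_k$ be independent with law $\mu$, and let $\mu_k$ be the law of $(X_1+\cdots+X_k)/k$. Then $\mu_k$ has a log-concave
density $g$, and $\Cov(\mu_k)=\Cov(\mu)/k$. A half-space $H$ that contains all the $X_i$ contains their average, so $\mu(H)^k\ls\mu_k(H)$.
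It follows that $\varphi_{\mu}^k\ls\varphi_{\mu_k}$. Applying Lemma~\ref{lem:pointwise}, \eqref{eq:sqrt} and \eqref{eq:L-lower} to $\mu_k$, in
this order, we get
\begin{equation}\label{eq:chain}
\int\varphi_{\mu}^k\ls\int\varphi_{\mu_k}\ls\Big(\int\sqrt{g}\Big)^2\ls\frac{4^n}{\|g\|_{\infty}}
\ls 4^n\Big(\frac{2\pi e}{k}\Big)^{n/2}\sqrt{\det\Cov(\mu)},
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:pair}$]
Let $k=\lceil 32\pi e^2D^2\rceil$. By Jensen's inequality and Proposition~\ref{prop:powers},
$$\big[\E_{\nu}(\varphi_{\mu})\big]^k\ls\int\varphi_{\mu}^k\,d\nu\ls\|f_{\nu}\|_{\infty}\int\varphi_{\mu}^k
\ls\Big(\frac{32\pi eD^2}{k}\Big)^{n/2}\ls e^{-n/2},$$
which is \eqref{eq:pair}. If $2\pi eD^2\gr 1$ then $k\ls(32\pi e^2+2\pi e)D^2\ls 760D^2$, and the second assertion follows.
\end{proof}

\section{Lower bound for the expected depth}\label{sec:4}

For the uniform measure on a centered convex body $K$, the lower bound is obtained in \cite[Proposition~4.1]{BGP} by showing that the
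points of $\frac{1}{2}K$ are deep. We keep the idea of contracting by the factor $\frac{1}{2}$, but we apply it directly to the density
by means of \eqref{eq:midpoint}, so that no substitute for $K$ has to be constructed. The resulting inequality \eqref{eq:half} is a
pointwise relative of the inclusion between contracted level sets of the density and level sets of the Cram\'{e}r transform that was
proved by Giannopoulos and Tziotziou \cite{GT}.

\begin{proposition}\label{prop:lower}
Let $\mu$ be a log-concave probability measure on $\R^n$. For every $z\in\R^n$,
$$\E_{\mu}(\varphi_{\mu})\gr 8^{-n}\varphi_{\mu}(z)^2.$$
\end{proposition}

\begin{proof}
Translating $\mu$, we may take $z=0$. Write $f=f_{\mu}$, $M=\|f\|_{\infty}$ and $d=\varphi_{\mu}(0)$. Let $x\in\R^n$ and $H\in{\cal H}(x/2)$.
The half-space $A=2H-x$ contains the origin, so $\int_A\sqrt{f}\gr\mu(A)/\sqrt{M}\gr d/\sqrt{M}$. Since $(x+A)/2=H$,
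inequality \eqref{eq:midpoint} gives $2^n\mu(H)\gr d\sqrt{f(x)/M}$. Taking the infimum over $H$ we obtain
\begin{equation}\label{eq:half}
\varphi_{\mu}(x/2)\gr 2^{-n}d\,\sqrt{f(x)/M}.
\end{equation}
Next, Lemma~\ref{lem:pointwise} at the origin and \eqref{eq:sqrt} show that $d\ls 2^n\sqrt{f(0)/M}$. Therefore,
\begin{equation}\label{eq:half-density}
f(x/2)\gr\sqrt{f(0)f(x)}\gr 2^{-n}d\,\sqrt{Mf(x)}.
\end{equation}
We multiply \eqref{eq:half} by \eqref{eq:half-density} and integrate:
\[2^n\,\E_{\mu}(\varphi_{\mu})=\int\varphi_{\mu}(x/2)f(x/2)\,dx\gr 4^{-n}d^2\int f(x)\,dx=4^{-n}d^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
By Proposition~\ref{prop:lower} and Lemma~\ref{lem:center} we have $\E_{\mu}(\varphi_{\mu})\gr 8^{-n}(n+1)^{-2}$, and this is at least $32^{-n}$
because $n+1\ls 2^n$. For the upper bound apply Theorem~\ref{th:pair} with $\nu=\mu$, in which case $D^2=L_{\mu}^2\gr 1/(2\pi e)$ by \eqref{eq:L-lower}.
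\end{proof}

\section{Bounds for the Cram\'{e}r transform and for random polytopes}\label{sec:5}

The Cram\'{e}r transform $\Lambda_{\mu}^{\ast}:\R^n\to[0,\infty]$ of $\mu$ is given by
$$e^{-\Lambda_{\mu}^{\ast}(x)}=\inf_{\xi\in\R^n}\int e^{\langle\xi,y-x\rangle}\,d\mu(y).$$
Markov's inequality gives $\varphi_{\mu}\ls e^{-\Lambda_{\mu}^{\ast}}$, and the upper bound of \cite{BGP} is in fact proved for the
larger of these two functions. Our argument gives this as well.

\begin{theorem}\label{th:cramer}
Lemma~$\ref{lem:pointwise}$, Proposition~$\ref{prop:powers}$ and Theorem~$\ref{th:pair}$ remain true, with the same constants,
if $\varphi_{\mu}$ is replaced by $e^{-\Lambda_{\mu}^{\ast}}$.
\end{theorem}

\begin{proof}
If $x$ is an interior point of the convex set $\{f>0\}$ then the concave function $\frac{1}{2}\ln f$ has a supergradient $-\xi$ at $x$.
This means that $e^{\langle\xi,y-x\rangle}\sqrt{f(y)}\ls\sqrt{f(x)}$ for all $y$. Multiplying by $\sqrt{f(y)}$ and integrating, we get
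$e^{-\Lambda_{\mu}^{\ast}(x)}\ls\sqrt{f(x)}\int\sqrt{f}$. For any other $x$ there exists $\xi$ such that $\langle\xi,y-x\rangle<0$ for
$\mu$-almost every $y$. Testing with $s\xi$ and letting $s\to\infty$, we see that $e^{-\Lambda_{\mu}^{\ast}(x)}=0$. This proves the analogue of the lemma.

By independence, $\int e^{\langle\xi,y-x\rangle}d\mu_k(y)=\big(\int e^{\langle\xi/k,y-x\rangle}d\mu(y)\big)^k$, and hence
$\Lambda_{\mu_k}^{\ast}=k\Lambda_{\mu}^{\ast}$. As in \eqref{eq:chain}, it follows that
\begin{equation}\label{eq:cramer}
\int e^{-k\Lambda_{\mu}^{\ast}}=\int e^{-\Lambda_{\mu_k}^{\ast}}\ls\Big(\int\sqrt{g}\Big)^2\ls\Big(\frac{32\pi e}{k}\Big)^{n/2}\sqrt{\det\Cov(\mu)}.
\end{equation}
The proof of Theorem~\ref{th:pair} now applies without change.
\end{proof}

\begin{remark}\rm
For the standard Gaussian measure the left-hand side of \eqref{eq:cramer} equals $(2\pi/k)^{n/2}$, so the dependence on $k$ is the correct one.
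Moreover, \eqref{eq:cramer} implies the volume estimate that \cite{BGP} derives from Paouris' theorem. Indeed, let
$B_t(\mu)=\{\Lambda_{\mu}^{\ast}\ls t\}$, where $0<t\ls n$. Then $|B_t(\mu)|\ls e^{kt}\int e^{-k\Lambda_{\mu}^{\ast}}$, and the choice
$k=\lceil n/t\rceil\ls 2n/t$ gives
$$|B_t(\mu)|^{1/n}\ls e^2\sqrt{32\pi e}\,\sqrt{t/n}\,[\det\Cov(\mu)]^{\frac{1}{2n}}.$$
\end{remark}

Finally, let $K_N$ be the convex hull of $N$ independent random points with law $\mu$. The uniform upper threshold of
\cite[Theorem~1.4]{BGP} follows from Theorem~\ref{th:pair} by an observation of Dyer, F\"{u}redi and McDiarmid \cite{DFM}.

\begin{corollary}
Suppose that $\mu$ and $\nu$ are isotropic log-concave probability measures on $\R^n$, and set $a=n/(3040L_{\nu}^2)$.
If $N\ls e^{a}$ then $\E_{\mu^N}[\nu(K_N)]\ls e^{-a}$.
\end{corollary}

\begin{proof}
If $x\in K_N$ then every $H\in{\cal H}(x)$ contains one of the $N$ points. So, the probability that $x\in K_N$ is at most $N\varphi_{\mu}(x)$.
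By Fubini's theorem and Theorem~\ref{th:pair}, $\E_{\mu^N}[\nu(K_N)]\ls N\,\E_{\nu}(\varphi_{\mu})\ls Ne^{-2a}$.
\end{proof}

The lower thresholds for random polytopes in \cite{BGP} are separate results, which we do not treat here; they were brought to their optimal order in \cite{GT}.

\bigskip

\footnotesize

\medskip

\noindent {\bf Keywords:} half-space depth, log-concave densities, isotropic constant, Cram\'{e}r transform, random polytopes.

\smallskip

\noindent {\bf 2020 MSC:} Primary 60D05; Secondary 52A23, 52A40, 60E15, 62H05.

\end{document}
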